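\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\GM}{\mathrm{GM}}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\define}[1]{\textbf{#1}}

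\title{Uniform Convergence of Blow-Ups to the\\ Gromov-Wasserstein and Cut Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Distances of Gromov-Wasserstein (GW) type compare networks by optimizing over couplings. A coupling of finite networks is a limit of bijections between blow-ups, in which each point is replaced by $k$ copies. This paper asks how large $k$ must be for bijections to reach a \emph{relative} error $\eps$, and shows that the answer depends on the norm used to measure distortion. For the $Z$-GW distance, a short argument shows that $k=O(1/\eps)$ suffices. Our main result is that for the cut distance of graph limit theory $k=O(\eps^{-6})$ suffices, however large, sparse or close the two networks are. We also show that order $\eps^{-2}$ is necessary, and that for the operator norm no bound independent of the number of points exists. The proof rests on a dimension-free rounding theorem for couplings, and on an inequality for electrical networks: in the effective resistance metric, the expected length of the weighted uniform spanning tree is within a constant factor of the minimum.
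\end{abstract}

\tableofcontents

\section{Introduction}

Two networks rarely come with a preferred correspondence between their points, so a comparison of them has to search for one. When they have equally many points, the obvious search space is the set of bijections \citep{JO}. Optimal transport offers a larger one, the set of couplings, and this leads to the Gromov-Wasserstein (GW) distance \citep{Mem,Sturm}. In the general form due to \citet{BMNN}, the objects are \emph{$Z$-networks}: probability spaces $(X,\mu_X)$ with a kernel $\omega_X$ valued in a metric space $Z$. They are compared by
\begin{equation}\label{eq:gw}
\GW_p^Z(X,Y)=\frac12\inf_\pi\big\|d_Z\big(\omega_X(x,x'),\omega_Y(y,y')\big)\big\|_{L^p(\pi\otimes\pi)},
\end{equation}
where $\pi$ ranges over couplings of $\mu_X$ and $\mu_Y$. The cut distance $\delta_\square$, on which the theory of dense graph limits is built, follows the same recipe with the cut norm in place of the $L^p$ norm. \citet[Section 3.1.5]{BMNN} note that it lies just outside their framework and suggest allowing other norms.

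The two search spaces are linked by \emph{blow-ups}. Let $G[k]$ be obtained from a weighted graph $G$ by replacing each node with $k$ twins, and let $\hat\delta_\square$ be the cut distance minimized over bijections only. For graphs with the same number of nodes,
\begin{equation}\label{eq:limit}
\delta_\square(G,G')=\lim_{k\to\infty}\hat\delta_\square(G[k],G'[k]),
\end{equation}
see \citet{BCLSV}. For one fixed pair, this is a matter of continuity. It does not tell us how much mass splitting an optimal coupling really needs as the networks grow. Additive error estimates do not settle this either, since they say nothing when the networks are sparse or close to each other. The meaningful quantity is the relative error.

The main goal of this paper is to show that the limit \eqref{eq:limit} is uniform in relative error. There is an absolute constant $C$ such that
\begin{equation}\label{eq:main}
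\delta_\square(G,G')\le\hat\delta_\square(G[k],G'[k])\le\big(1+Ck^{-1/6}\big)\,\delta_\square(G,G')
\end{equation}
for every $k$ and all graphs with the same number of nodes and arbitrary real edge weights. Thus a bounded number of copies of each point captures all but an $\eps$ fraction of what couplings can achieve.

\subsection{Main Contributions and Outline}

Our results, summarized in Table~\ref{tab:summary}, are as follows.
\begin{itemize}[leftmargin=*]
\item Theorem~\ref{thm:main} proves \eqref{eq:main}, more generally for $Z$-networks whose kernels are read through finitely many real-valued functions on $Z$. The analogous statement for \eqref{eq:gw} is much easier and holds for every $Z$ (Proposition~\ref{prop:lp}).
\item Theorem~\ref{thm:round} rounds any doubly stochastic matrix to one with entries in $\frac1k\mathbb Z$. The rounding is nearly lossless for a whole zonotope of transport costs at once, with an error that does not depend on its dimension.
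\item Theorem~\ref{thm:tree} is the inequality for spanning trees mentioned in the abstract. It is what keeps the number of points out of our estimates.
\item Theorem~\ref{thm:lower} shows that the exponent in \eqref{eq:main} cannot exceed $1/2$, and that the phenomenon fails altogether for the operator norm.
\end{itemize}
We do not determine the optimal exponent, and our constant $C$ is very large.

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
Norm & Sufficient $k$ & Necessary $k$ & Reference\\
\midrule
$L^p$, any target $Z$ & $O(3^p/\eps)$ & -- & Proposition~\ref{prop:lp}\\
Cut norm & $O(\eps^{-6})$ & $\Omega(\eps^{-2})$ & Theorems~\ref{thm:main} and \ref{thm:lower}\\
Operator norm & must depend on $n$ & $\Omega(\sqrt n)$ & Theorem~\ref{thm:lower}\\
\bottomrule
\end{tabular}
\caption{The number $k$ of copies with which bijections achieve relative error $\eps\le1$, in the worst case over pairs of $n$-point networks. In the second row $n$ is unrestricted.}
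\label{tab:summary}
\end{table}

Definitions and the results that we quote are collected in Section~\ref{sec:defs}. Section~\ref{sec:conv} deduces the convergence of blow-ups from the rounding theorem, which is proved in Section~\ref{sec:round}. Lower bounds occupy Section~\ref{sec:lower}, and open questions Section~\ref{sec:disc}. Three technical lemmas are proved in Appendix~\ref{sec:app}.

\subsection{Related Work}

Earlier comparisons of bijections with couplings concern the case $k=1$. \citet[Theorem 2.3]{BCLSV} proved $\hat\delta_\square\le32\,\delta_\square^{1/67}$ for weights in $[-1,1]$, and \citet[Conjecture 9.28]{Lov} conjectured $\hat\delta_\square\le2\delta_\square$ for simple graphs. \citet{BGG} recently showed that the factor $2$ could not be lowered, and obtained a much better, but still non-linear, upper bound. At $k=1$, \eqref{eq:main} is a linear bound with a large constant. Our concern is that the constant tends to $1$ at a rate independent of the graphs; we know of no earlier result of this kind for the cut distance.

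For the edit distance, \citet{Pik} proved that bijections lose at most a factor $3$, answering a question of Goldreich, Krivelevich, Newman and Rozenberg. Lemma~\ref{lem:three} is a version of his argument, and Proposition~\ref{prop:lp} is a simple extension of his theorem. \citet{MN} show that maps and couplings give the same GW distance for non-atomic networks.

Theorem~\ref{thm:round} is related to the \emph{thin matching} problem of \citet{ACR}, which asks for a perfect matching dominated on every cut by a constant multiple of a given fractional one. \citet{HO} solve it up to polylogarithmic factors. We control fewer test functions, but with a factor tending to $1$. Several of our techniques come from the study of thin trees: combining a thin subgraph with integrality of flows \citep{AGMOS}, and repeated halving with summable errors, based on the solution of the Kadison-Singer problem \citep{MSS,AO}. The strong thin tree conjecture itself was recently proved \citep{OAI}; we do not use that result. Grothendieck's inequality was applied to the cut norm by \citet{AN}. Our sampling lemma uses symmetrization in the manner of \citet{RV}, and sampling by effective resistance is due to \citet{SS}.

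\section{Gromov-Wasserstein Distances and Blow-Ups}\label{sec:defs}

\subsection{Background}

\subsubsection{Flows}

Let $V$ be a finite set and $E$ the set of its two-element subsets, each with an arbitrary orientation. For $u\in\R^V$ and $e=(x,y)$, write $\Delta_eu=u(x)-u(y)$. A \define{flow} is a vector $f\in\R^E$. Its \define{divergence} $\partial f\in\R^V$ and its \define{cost} $N_f$ are defined by
\[
\langle\partial f,u\rangle=\sum_ef_e\Delta_eu,\qquad N_f(u)=\sum_e|f_e|\,|\Delta_eu|.
\]
A vector is \define{$\theta$-integral} if its entries lie in $\theta\mathbb Z$. We write $b(S)=\sum_{x\in S}b(x)$, so that $|\partial f(S)|\le N_f(\one_S)$. We use three standard facts \citep[Chapter 11]{Sch}.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item If $|b(S)|\le N_f(\one_S)$ for all $S\subseteq V$, then some flow $g$ satisfies $\partial g=b$ and $|g|\le|f|$ entrywise.
\item If $\partial f$ is $\theta$-integral, then some $\theta$-integral flow $g$ satisfies $\partial g=\partial f$ and $|g_e-f_e|<\theta$ for all $e$. In particular, $\supp g\subseteq\supp f$.
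\item Decompose $f$ into directed paths and cycles, discard the cycles, and replace each path by the pair of its endpoints. The resulting flow $g$ runs directly from $\{\partial f>0\}$ to $\{\partial f<0\}$, and satisfies $\partial g=\partial f$ and $N_g\le N_f$. If $f$ is $\theta$-integral, $g$ can be taken $\theta$-integral.
\end{enumerate}

\subsubsection{Circuits}

To avoid a clash with $Z$-networks, we call an electrical network a \define{circuit}. This is a vector of conductances $c\in\R_{\ge0}^E$, and its components are those of the graph $(V,\supp c)$. Put $\Dd_c(u)=\sum_ec_e(\Delta_eu)^2$. On vectors $z\in\R^V$ summing to zero on each component, the formula
\[
\|z\|_c^2=\max_{\Dd_c(u)\le1}\langle z,u\rangle^2=\min\Big\{\sum_{e\in\supp c}f_e^2/c_e\ :\ \partial f=z,\ \supp f\subseteq\supp c\Big\}
\]
defines a Euclidean norm. The \define{effective resistance} $R_c(x,y)=\|\one_x-\one_y\|_c^2$ is a metric on each component, and $R_c(e)\le1/c_e$. See \citet[Chapter 2]{LP} for these facts. If $\supp f\subseteq\supp c$, the Cauchy-Schwarz inequality gives
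\begin{equation}\label{eq:cs}
N_f(u)\le\Big(\sum_{e\in\supp c}f_e^2/c_e\Big)^{1/2}\Dd_c(u)^{1/2}.
\end{equation}

\subsubsection{Quoted Results}

\begin{theorem}[Grothendieck; see {\citealp[Section 2]{Pis}}]\label{thm:groth}
Let $A$ be a real matrix and $\nu=\max\{\|At\|_1:\|t\|_\infty\le1\}$. There are probability vectors $\alpha,\beta$ such that $\langle s,At\rangle\le1.8\,\nu\,(\sum_i\alpha_is_i^2)^{1/2}(\sum_j\beta_jt_j^2)^{1/2}$ for all $s,t$.
\end{theorem}

\begin{theorem}[\citealp{KLS}]\label{thm:kls}
Let $\xi_i$ be finitely many independent real random variables with finite support, let $v_i\in\R^d$, and put $\sigma^2=\|\sum_i\mathrm{Var}(\xi_i)(v_iv_i^T)^2\|$. Some outcome satisfies $\|\sum_i(\xi_i-\Ex\xi_i)v_iv_i^T\|\le4\sigma$ in operator norm.
\end{theorem}

\begin{theorem}[\citealp{AKR,GW}]\label{thm:steiner}
Consider a graph with edge lengths $\ell_e\ge0$ and a family of pairs of vertices. Suppose that the edge weights $w_e\ge0$ give total weight at least $1$ to each cut separating one of the pairs. Then some forest of the graph connects every pair and has length at most $2\sum_e\ell_ew_e$.
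\end{theorem}

\subsection{Main Definitions}

An \define{$n$-point $Z$-network} is a set $X$ of $n$ points with the uniform probability measure and an arbitrary kernel $\omega_X:X\times X\to Z$. Let $X$ and $Y$ be two such networks. Denote by $\Cc$ the set of couplings of their measures, and by $\Cc_k$ the finite set of $\frac1{kn}$-integral couplings. The elements of $\Cc_k$ are exactly the couplings induced by bijections between the $k$-fold blow-ups of $X$ and $Y$.

Fix a finite nonempty set $\Phi$ of functions $Z\to\R$, which we call \define{observables}. For $\varphi\in\Phi$, put $D_\varphi(x,y,x',y')=\varphi(\omega_X(x,x'))-\varphi(\omega_Y(y,y'))$. It will be useful to let the two arguments of the kernels be coupled differently.

\begin{definition}[Distortions]
For nonnegative measures $\pi,\rho$ on $X\times Y$ and $p\in[1,\infty)$, let
\begin{align*}
\dis_p(\pi,\rho)&=\big\|d_Z\big(\omega_X(x,x'),\omega_Y(y,y')\big)\big\|_{L^p(\pi\otimes\rho)},\\
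\dis_\square(\pi,\rho)&=\max_{\varphi\in\Phi}\ \max_{s,t:X\times Y\to[0,1]}\Big|\iint s(x,y)\,t(x',y')\,D_\varphi\;d\pi(x,y)\,d\rho(x',y')\Big|.
\end{align*}
Define $\dis_\op$ like $\dis_\square$, but with $s$ and $t$ in the unit balls of $L^2(\pi)$ and $L^2(\rho)$.
\end{definition}

\begin{definition}[Distances]
For $\bullet\in\{p,\square,\op\}$, the \define{Gromov-Wasserstein distance} and the \define{$k$-fold Gromov-Monge distance} are
\[
\GW_\bullet(X,Y)=\frac12\inf_{\pi\in\Cc}\dis_\bullet(\pi,\pi),\qquad\GM^k_\bullet(X,Y)=\frac12\min_{\pi\in\Cc_k}\dis_\bullet(\pi,\pi).
\]
\end{definition}

Clearly $\GW_\bullet\le\GM^k_\bullet$. Being a maximum of absolute values of bilinear forms, $\dis_\square$ is continuous, and is subadditive and positively homogeneous in each argument.

\begin{examples}
The distance $\GW_p$ is \eqref{eq:gw}. For weighted graphs, take $Z=\R$ and $\Phi=\{\mathrm{id}\}$. Then $2\GW_\square=\delta_\square$ and $2\GM^k_\square(G,G')=\hat\delta_\square(G[k],G'[k])$, because a test function on a blow-up can be averaged over the copies of each matched pair. For a general target one may take $\Phi$ to be the distance functions to finitely many landmarks, as in \citet[Section 5.2]{BMNN}.
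\end{examples}

\section{Convergence of Blow-Ups}\label{sec:conv}

\subsection{The $Z$-Gromov-Wasserstein Distance}

We begin with the easy case, since it shows where the difficulty of the cut distance lies.

\begin{lemma}\label{lem:three}
For $\pi,\rho\in\Cc$ and $\bullet\in\{p,\square\}$,
\[
\dis_\bullet(\rho,\rho)\le\dis_\bullet(\pi,\rho)+\dis_\bullet(\pi,\pi)+\dis_\bullet(\rho,\pi).
\]
\end{lemma}

\begin{proof}
By gluing, take a random triple $(x,y,\bar y)$ with $(x,y)\sim\rho$ and $(x,\bar y)\sim\pi$. Take an independent triple $(x',y',\bar x')$ with $(x',y')\sim\rho$ and $(\bar x',y')\sim\pi$. For $\bullet=p$, apply the triangle and Minkowski inequalities along the chain
\[
\omega_X(x,x'),\quad\omega_Y(\bar y,y'),\quad\omega_X(x,\bar x'),\quad\omega_Y(y,y').
\]
For $\bullet=\square$, the same chain gives
\[
D_\varphi(x,y,x',y')=D_\varphi(x,\bar y,x',y')-D_\varphi(x,\bar y,\bar x',y')+D_\varphi(x,y,\bar x',y').
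\]
Multiply by $s(x,y)t(x',y')$ and take expectations. In each term, $s$ and $t$ can be replaced by their conditional expectations given the pairs that occur there, and these still take values in $[0,1]$.
\end{proof}

\begin{proposition}\label{prop:lp}
For every metric space $Z$, all $n$-point $Z$-networks $X,Y$ and all $k\ge1$,
\[
\GM^k_p(X,Y)\le\Big(1+\frac{3^p-1}{k}\Big)^{1/p}\GW_p(X,Y).
\]
\end{proposition}

\begin{proof}
Let $\pi\in\Cc$ and $\delta=\dis_p(\pi,\pi)$. By Birkhoff's theorem there are independent random $\pi_1,\dots,\pi_k\in\Cc_1$ with mean $\pi$. Since $\dis_p^p$ is bilinear, $\Ex\,\dis_p(\pi_i,\pi_j)^p=\delta^p$ for $i\ne j$. Lemma~\ref{lem:three} and convexity of $t\mapsto t^p$ give $\Ex\,\dis_p(\pi_i,\pi_i)^p\le3^p\delta^p$. Hence the average $\bar\pi\in\Cc_k$ of the $\pi_i$ satisfies $\Ex\,\dis_p(\bar\pi,\bar\pi)^p\le(1-\frac1k+\frac{3^p}k)\delta^p$.
\end{proof}

\subsection{The Cut Distance}

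For the cut norm, the distortion is convex rather than linear in each argument, so sampling from a Birkhoff decomposition gives no such control. The conclusion nevertheless survives.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $n,k\ge1$ and all $n$-point $Z$-networks $X,Y$,
\[
\GM^k_\square(X,Y)\le\big(1+C|\Phi|^2k^{-1/6}\big)\,\GW_\square(X,Y).
\]
In particular, \eqref{eq:main} holds for all weighted graphs, directed or not.
\end{theorem}

Random permutations are replaced by the following rounding theorem. Put $V=X\sqcup Y$ and regard a coupling as a flow from $X$ to $Y$, so that $N_\pi(u)=\sum\pi(x,y)|u(x)-u(y)|$. A \define{zonotope} is a set $\{\sum_jt_ju^j:t\in[-1,1]^r\}$ with $u^1,\dots,u^r\in\R^V$.

\begin{theorem}[Rounding of Couplings]\label{thm:round}
There is an absolute constant $C_1$ with the following property. For every zonotope $\Tt\subset\R^V$, every $\pi\in\Cc$ and every $k\ge1$, there is $\pi'\in\Cc_k$ such that
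\[
N_{\pi'}(u)\le N_\pi(u)+C_1k^{-1/5}\max_{\Tt}N_\pi\qquad\text{for all }u\in\Tt.
\]
\end{theorem}

We prove this in Section~\ref{sec:round}. It lets us round one argument of the distortion while the other is held fixed.

\begin{lemma}\label{lem:oneside}
Let $\pi,\rho_1,\rho_2\in\Cc$, let $m\ge1$, and let $\eta\ge8C_1|\Phi|m^{-1/5}$. There is $\pi'\in\Cc_m$ such that, for $i=1,2$,
\[
\dis_\square(\pi',\rho_i)\le(1+\eta)\dis_\square(\pi,\rho_i),\qquad\dis_\square(\rho_i,\pi')\le(1+\eta)\dis_\square(\rho_i,\pi).
\]
\end{lemma}

\begin{proof}
Fix $\rho\in\Cc$ and $\varphi\in\Phi$. For $t:X\times Y\to\R$, define $u_{\varphi,t}\in\R^V$ by
\[
u_{\varphi,t}(x)=\int t(x',y')\,\varphi(\omega_X(x,x'))\,d\rho,\qquad u_{\varphi,t}(y)=\int t(x',y')\,\varphi(\omega_Y(y,y'))\,d\rho.
\]
A real random variable $W$ satisfies $\max(\Ex W_+,\Ex W_-)=\frac12(\Ex|W|+|\Ex W|)$. Maximizing over $s$ therefore gives, for every $\pi\in\Cc$,
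\begin{equation}\label{eq:oneside}
\dis_\square(\pi,\rho)=\frac12\max_{\varphi}\max_{0\le t\le1}\Big(N_\pi(u_{\varphi,t})+\Big|\int_Xu_{\varphi,t}\,d\mu_X-\int_Yu_{\varphi,t}\,d\mu_Y\Big|\Big).
\end{equation}
The second term does not depend on $\pi$. Writing $t=t_+-t_-$, we see that $N_\pi\le4\,\dis_\square(\pi,\rho)$ on the zonotope $\{u_{\varphi,t}:|t|\le1\}$. Fix $\tau>0$ and divide this zonotope by $\dis_\square(\pi,\rho)+\tau$.

Do this for each $\varphi$ and for $\rho=\rho_1,\rho_2$, and again with both kernels transposed, which exchanges the two arguments of $\dis_\square$. The Minkowski sum $\Tt$ of these $4|\Phi|$ zonotopes is a zonotope containing each of them, and $N_\pi\le16|\Phi|$ on $\Tt$. By \eqref{eq:oneside}, the coupling $\pi'\in\Cc_m$ given by Theorem~\ref{thm:round} satisfies the four claimed inequalities up to an additive $\eta\tau$. As $\Cc_m$ is finite, we can let $\tau\to0$.
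\end{proof}

We still need the \emph{same} coupling in both arguments. We achieve this by averaging several roundings, each chosen to work well against its predecessors.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\pi\in\Cc$ and $\delta=\dis_\square(\pi,\pi)$. Put $K=\lfloor k^{1/6}\rfloor$ and write $k=m_1+\dots+m_K$ with parts as equal as possible, so that $\frac12k^{5/6}\le m_j\le4k^{5/6}$. Let $\eta=16C_1|\Phi|k^{-1/6}$.

We choose $\pi_j\in\Cc_{m_j}$ in turn, writing $\Sigma_j=\sum_{i\le j}m_i\pi_i$ and $M_j=\sum_{i\le j}m_i$. To obtain $\pi_j$, apply Lemma~\ref{lem:oneside} with $\rho_1=\pi$ and $\rho_2=\Sigma_{j-1}/M_{j-1}$ (or $\rho_2=\pi$ if $j=1$). The inequalities for $\rho_1$ give
\[
\dis_\square(\pi_j,\pi),\ \dis_\square(\pi,\pi_j)\le(1+\eta)\delta,
\]
and so $\dis_\square(\pi_j,\pi_j)\le3(1+\eta)\delta$ by Lemma~\ref{lem:three}. By subadditivity, $\dis_\square(\pi,\Sigma_{j-1})$ and $\dis_\square(\Sigma_{j-1},\pi)$ are at most $(1+\eta)M_{j-1}\delta$. The inequalities for $\rho_2$ then give
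\[
\dis_\square(\pi_j,\Sigma_{j-1}),\ \dis_\square(\Sigma_{j-1},\pi_j)\le(1+\eta)^2M_{j-1}\delta.
\]
Using subadditivity once more,
\[
\dis_\square(\Sigma_K,\Sigma_K)\le(1+\eta)^2\delta\sum_j\big(2m_jM_{j-1}+3m_j^2\big)=(1+\eta)^2\delta\Big(k^2+2\sum_jm_j^2\Big).
\]
Hence $\Sigma_K/k\in\Cc_k$ has distortion at most $(1+\eta)^2(1+8k^{-1/6})\delta$, which proves the theorem.
\end{proof}

\section{Rounding of Couplings}\label{sec:round}

Our strategy for Theorem~\ref{thm:round} is to double the denominator's step size repeatedly: a $\theta$-integral flow is turned into a $2\theta$-integral one at a cost that is a power of $\theta$. Each doubling rounds the edges independently at random and then repairs the divergence. Both errors are governed by effective resistances, and these can be large for two reasons.

First, parts of the flow may be joined only by a very small amount of mass. In Section~\ref{sec:split} we disconnect such parts, using that the divergence is integral. Second, even a well-connected flow may contain edges of large resistance. In Section~\ref{sec:tree} we show that their total contribution is controlled by any spanning forest.

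\subsection{Spanning Trees in the Resistance Metric}\label{sec:tree}

For a circuit $c$, put
\[
\Psi(c)=\sum_{e\in\supp c}c_eR_c(e)^2.
\]
By Kirchhoff's formula, an edge lies in the $c$-weighted uniform spanning tree of its component with probability $c_eR_c(e)$. Thus $\Psi(c)$ is the expected total length of these trees in the metric $R_c$.

\begin{theorem}\label{thm:tree}
If $F\subseteq E$ is a forest with the same components as the circuit $c$, then
\[
\Psi(c)\le24\sum_{e\in F}R_c(e).
\]
\end{theorem}

\begin{proof}
We may assume that $c$ is connected. Walking around $F$ and skipping repeated vertices gives a cyclic order on $V$ of length at most $2\sum_{e\in F}R_c(e)$. So it suffices to show that $\Psi(c)$ is at most $12$ times the length of any cyclic order. We use induction on $|V|$; for one vertex both quantities vanish.

Fix $v\in V$, and put $d=\sum_yc_{vy}$, $p_y=c_{vy}/d$ and $P=\mathrm{diag}(p)$. Let $L^0$ be the Laplacian of the restriction of $c$ to $V\setminus\{v\}$. Then $L=L^0+dP$ is the Laplacian of $c$ with the row and column of $v$ deleted. Its inverse $G$ satisfies
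\[
R_c(v,y)=G_{yy},\qquad R_c(y,z)=G_{yy}+G_{zz}-2G_{yz},\qquad Gp=\one/d,
\]
the last because $L\one=dp$. The circuit $c'_{yz}=c_{yz}+d\,p_yp_z$ on $V\setminus\{v\}$, obtained by the star-mesh transformation, has the same effective resistances as $c$. If $x,z$ are the neighbors of $v$ in the cyclic order (possibly equal), deleting $v$ shortens it by $2G_{xz}$. It therefore suffices to prove
\begin{equation}\label{eq:step}
\Psi(c)-\Psi(c')\le24\,G_{xz}\qquad\text{for all }x,z\ne v.
\end{equation}

\smallskip\noindent\emph{Step 1 (The Left Side).} Let $B=dP^{1/2}GP^{1/2}$. Since $dP\preceq L$, we have $0\preceq B\preceq I$, and $\sqrt p$ is an eigenvector with eigenvalue $1$. Denote the remaining eigenvalues by $\lambda_i\in[0,1]$, and put $s=\sum\lambda_i$ and $q=\sum\lambda_i^2$. Expanding the square and using $Gp=\one/d$,
\begin{align*}
d\big(\Psi(c)-\Psi(c')\big)&=d^2\sum_yp_yG_{yy}^2-\frac{d^2}2\sum_{y,y'}p_yp_{y'}\big(G_{yy}+G_{y'y'}-2G_{yy'}\big)^2\\
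&=4\tr B-(\tr B)^2-2\tr(B^2)\\
&=2(1-q)-(1-s)^2.
\end{align*}
If this is positive, then $s<1+\sqrt2$, and
\[
1-q\le\prod_i(1-\lambda_i^2)\le e^s\prod_i(1-\lambda_i)\le12\prod_i(1-\lambda_i).
\]
So in all cases $d(\Psi(c)-\Psi(c'))\le24\prod_i(1-\lambda_i)$.

\smallskip\noindent\emph{Step 2 (The Right Side).} Let $\tau=\det L$ and $\tau^0$ be the total weights of the spanning trees on $V$ and on $V\setminus\{v\}$. We have
\[
\det(L^0+t\,dP)=\det L\cdot\det\big(I-(1-t)B\big)=\tau\,t\prod_i\big(1-(1-t)\lambda_i\big).
\]
Differentiating at $t=0$ and applying the matrix-tree theorem gives $d\,\tau^0=\tau\prod_i(1-\lambda_i)$. By the all-minors matrix-tree theorem \citep{Cha}, $\tau G_{xz}$ is the total weight of the spanning forests with two trees, one containing $v$ and the other containing $x$ and $z$. Those in which $v$ is isolated already have weight $\tau^0$. Hence $d\,G_{xz}\ge\prod_i(1-\lambda_i)$, and \eqref{eq:step} follows.
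\end{proof}

\subsection{Removing Weak Links}\label{sec:split}

Two vertices are \define{$\eps$-linked} in a flow $f$ if $N_f(\one_S)\ge\eps$ for every set $S$ containing exactly one of them.

\begin{lemma}\label{lem:split}
Let $f$ be a flow whose divergence $b$ is integral, and let $0<\eps<1$. There is a flow $a$ with $\partial a=(1-\eps)b$ and $N_a\le N_f$ on $\R^V$, such that the endpoints of every edge in $\supp a$ are $\eps/2$-linked in $f$.
\end{lemma}

\begin{proof}
We use induction on $|V|$, the case $V=\emptyset$ being trivial. Let $S$ be an inclusion-minimal nonempty set with $N_f(\one_S)<\eps$; one exists because $N_f(\one_V)=0$. Since $b(S)$ is an integer of modulus less than $1$, it is zero. Let $f^S$ be the restriction of $f$ to the edges inside $S$. For $\emptyset\ne T\subsetneq S$, minimality gives
\[
2N_{f^S}(\one_T)=N_f(\one_T)+N_f(\one_{S\setminus T})-N_f(\one_S)>\eps.
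\]
So any two vertices of $S$ are $\eps/2$-linked in $f$.

Let $z=b\one_S-\partial f^S$, which records the net flow from each vertex of $S$ to the outside. Then $z(S)=0$ and $\|z\|_1<\eps$, so $|z(T)|\le\eps/2$ for all $T$. For $T\subseteq S$,
\[
N_{f^S}(\one_T)\ge|b(T)-z(T)|\ge(1-\eps)|b(T)|+|z(T)|.
\]
The second inequality is an equality if $b(T)=0$, and otherwise follows from $2|z(T)|\le\eps|b(T)|$. By (F1), there are flows $g_\pm$ with $|g_\pm|\le|f^S|$ and $\partial g_\pm=(1-\eps)b\one_S\pm z$. As in the two-commodity flow theorem of \citet{Hu}, put $g=\frac12(g_++g_-)$ and $h=\frac12(g_--g_+)$. Then
\[
\partial g=(1-\eps)b\one_S,\qquad\partial h=-z,\qquad|g|+|h|\le|f^S|.
\]

The flow $f-f^S+h$ has divergence $b\one_{V\setminus S}$ and cost at most $N_f-N_g$. By (F3), there is a flow $f'$ on $V\setminus S$ with the same two properties. Let $a'$ be obtained from $f'$ by induction, and put $a=g+a'$. Then $\partial a=(1-\eps)b$ and $N_a\le N_f$. Finally, vertices that are $\eps/2$-linked in $f'$ are also $\eps/2$-linked in $f$, because $N_{f'}\le N_f$.
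\end{proof}

\subsection{The Doubling Step}

We need three more lemmas, whose proofs are in Appendix~\ref{sec:app}. The first turns a bound on a zonotope into a circuit.

\begin{lemma}\label{lem:factor}
Let $f$ be a flow, $\Tt$ a zonotope and $\nu=\max_\Tt N_f$. There is a circuit $c$ with $\supp c=\supp f$ such that $\sum_{e\in\supp c}f_e^2/c_e\le1$, and $\Dd_c\le9\nu^2$ on $\Tt$.
\end{lemma}

\begin{lemma}\label{lem:sample}
Let $c$ be a circuit, let $(\xi_e)_{e\in\supp c}$ be independent centered random variables with finite support, and put $\sigma^2=\sum_eR_c(e)\,\Ex\xi_e^2$. Some outcome satisfies $\|\partial\xi\|_c\le3\sigma$ and
\[
\sum_e\xi_e|\Delta_eu|\le3\sigma\,\Dd_c(u)^{1/2}\qquad\text{for all }u\in\R^V.
\]
\end{lemma}

\begin{lemma}\label{lem:sparse}
For every circuit $c$ there is a circuit $c'$ such that $\frac12\Dd_c\le\Dd_{c'}\le\frac32\Dd_c$, and $c'_eR_c(e)\ge\frac1{64}$ for all $e\in\supp c'$.
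\end{lemma}

In the rest of this section, $O(\cdot)$ hides only absolute constants.

\begin{proposition}\label{prop:double}
There is an absolute constant $C_2$ with the following property. Let $1/(2\theta)$ be a positive integer, let $f$ be a $\theta$-integral flow with integral divergence $b$, and let $\Tt$ be a zonotope. Then some $2\theta$-integral flow $g$ satisfies $\partial g=b$ and
\[
N_g(u)\le N_f(u)+C_2\,\theta^{1/5}\max_\Tt N_f\qquad\text{for all }u\in\Tt.
\]
\end{proposition}

\begin{proof}
Put $\nu=\max_\Tt N_f$, $\eps=\frac12\theta^{1/5}$ and $\Lambda=4/(\eps\theta)$. Note that $\theta^2\Lambda=8\theta^{4/5}$.

\smallskip\noindent\emph{Step 1 (A Short Forest).} Let $c^0$ be the circuit given by Lemma~\ref{lem:factor} for $f$. Since $|f_e|\ge\theta$ on $\supp f$, we have $\sum_e|f_e|/c^0_e\le1/\theta$. Apply Theorem~\ref{thm:steiner} to the graph $\supp f$, with lengths $1/c_e^0$, weights $2|f_e|/\eps$, and the family of all $\eps/2$-linked pairs. We obtain a forest $F\subseteq\supp f$ that connects all these pairs and satisfies
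\[
\sum_{e\in F}1/c_e^0\le\Lambda.
\]

\smallskip\noindent\emph{Step 2 (A Circuit With Small Resistances).} Divide the flow of Lemma~\ref{lem:split} by $1-\eps$. This gives a flow $a$ with $\partial a=b$ and $N_a\le(1+2\eps)N_f$, each of whose edges lies within a component of $F$. Orient the edges so that $a\ge0$. Let $c^1$ be the circuit given by Lemma~\ref{lem:factor} for $a$, and put $c=c^1+c^0\one_F$. Then $c$ has the same components as $F$, and
\begin{equation}\label{eq:cbounds}
\Dd_c\le45\nu^2\ \text{ on }\Tt,\qquad\sum_{e\in F}R_c(e)\le\Lambda.
\end{equation}
By the Cauchy-Schwarz inequality and Theorem~\ref{thm:tree},
\begin{equation}\label{eq:var}
\sum_ea_eR_c(e)\le\Big(\sum_ea_e^2/c_e\Big)^{1/2}\Psi(c)^{1/2}\le\sqrt{24\Lambda},
\end{equation}
where the sums run over $\supp a$.

\smallskip\noindent\emph{Step 3 (Random Rounding).} Round each $a_e$ to one of the two adjacent multiples $\tilde a_e$ of $2\theta$, independently and with mean $a_e$. Then $\xi=\tilde a-a$ satisfies $\Ex\xi_e^2\le2\theta a_e$. By \eqref{eq:var}, the parameter in Lemma~\ref{lem:sample} satisfies $\sigma^2\le2\theta\sqrt{24\Lambda}$, so $\sigma=O(\theta^{1/5})$. That lemma and \eqref{eq:cbounds} provide an outcome with
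\[
\|\partial\xi\|_c=O(\theta^{1/5}),\qquad N_{\tilde a}\le N_a+O(\theta^{1/5})\,\nu\ \text{ on }\Tt.
\]

\smallskip\noindent\emph{Step 4 (Repairing the Divergence).} Let $c'$ be given by Lemma~\ref{lem:sparse}. It has the same components as $c$, and $\frac23R_c\le R_{c'}\le2R_c$. Applying Theorem~\ref{thm:tree} to $c'$ and using \eqref{eq:cbounds},
\[
\sum_{e\in\supp c'}\frac1{c'_e}\le64^2\sum_{e\in\supp c'}c'_eR_c(e)^2\le64^2\cdot\frac94\,\Psi(c')=O(\Lambda).
\]
The missing divergence $z=b-\partial\tilde a=-\partial\xi$ is $2\theta$-integral, and $\|z\|_{c'}\le\sqrt2\,\|z\|_c$. Take the flow of least energy in $c'$ with divergence $z$, and round it by (F2) to a $2\theta$-integral flow $h$ with $\partial h=z$. By the triangle inequality,
\[
\Big(\sum_{e\in\supp c'}h_e^2/c'_e\Big)^{1/2}\le\|z\|_{c'}+2\theta\Big(\sum_{e\in\supp c'}1/c'_e\Big)^{1/2}=O(\theta^{1/5}).
\]
So $N_h=O(\theta^{1/5})\nu$ on $\Tt$, by \eqref{eq:cs} and \eqref{eq:cbounds}. The flow $g=\tilde a+h$ is $2\theta$-integral and has divergence $b$. On $\Tt$ it satisfies $N_g\le N_{\tilde a}+N_h\le N_f+2\eps\nu+O(\theta^{1/5})\nu$.
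\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
The flow $n\pi$ has divergence $b=\one_X-\one_Y$. Put $\theta_j=2^{-j}/k$ and fix $J\ge1$. By (F2), there is a $\theta_J$-integral flow $f^J$ with divergence $b$ that differs from $n\pi$ by less than $\theta_J$ on each edge. Proposition~\ref{prop:double} successively produces $\theta_j$-integral flows $f^j$ with divergence $b$, for $j=J-1,\dots,0$.

Let $\nu_j=\max_\Tt N_{f^j}$. Then $\nu_{j-1}\le(1+C_2\theta_j^{1/5})\nu_j$, and $\sum_{j\ge1}\theta_j^{1/5}\le7k^{-1/5}$. Hence $\nu_j\le e^{7C_2}\nu_J$ for all $j$. Summing the errors, with $C_1=7C_2e^{7C_2}$,
\[
N_{f^0}\le N_{f^J}+C_1k^{-1/5}\nu_J\quad\text{on }\Tt.
\]
By (F3), there is $\pi'\in\Cc_k$ with $N_{n\pi'}\le N_{f^0}$. As $\Cc_k$ is finite, the same $\pi'$ occurs for infinitely many $J$. Letting $J\to\infty$ along these completes the proof.
\end{proof}

Theorem~\ref{thm:round} is also new information about ordinary transport between point clouds: all one-dimensional projections can be served by one rounding.

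\begin{corollary}
Let $X,Y$ be $n$-point subsets of a Euclidean space of any dimension. For $\pi\in\Cc$ and a vector $w$, put $W_\pi(w)=\sum\pi(x,y)|\langle x-y,w\rangle|$. For every $\pi\in\Cc$ and $k\ge1$, some $\pi'\in\Cc_k$ satisfies
\[
W_{\pi'}(w)\le W_\pi(w)+C_1k^{-1/5}\max_{|w'|\le1}W_\pi(w')\qquad\text{whenever }|w|\le1.
\]
\end{corollary}

\begin{proof}
The Euclidean ball is a Hausdorff limit of zonotopes, and $\Cc_k$ is finite.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section $Z=\R$ and $\Phi=\{\mathrm{id}\}$, and all kernels are symmetric. In other words, the networks are weighted graphs with loops.

\begin{theorem}\label{thm:lower}
Let $k\ge1$.
\begin{enumerate}[label=(\alph*)]
\item There are networks with $\GM^k_\square>0$ and $\GM^k_\square\ge\big(1+\frac1{25\sqrt k}\big)\GW_\square$.
\item For every $\ell\ge1$, there are networks on fewer than $6\ell^2$ points with $\GM^k_\op>0$ and $\GM^k_\op\ge\sqrt{\ell/(3k)}\,\GW_\op$.
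\end{enumerate}
\end{theorem}

Both parts use one construction. Let $X_0,Y_0$ be sets of $m$ points, with sets of couplings $\Cc^0$ and $\Cc^0_k$. Given $u^1,\dots,u^r\in\R^{X_0\sqcup Y_0}$, write $u_t=\sum_jt_ju^j$ and $W_t(x,y)=u_t(x)-u_t(y)$. For $\pi\in\Cc^0$, put
\[
Q_\square(\pi)=\max_{t\in\{0,1\}^r}\big(\Ex_\pi|W_t|+|\Ex_\pi W_t|\big),\qquad Q_\op(\pi)=\max_{\|t\|_2\le1}\big(\Ex_\pi W_t^2\big)^{1/2}.
\]

\begin{lemma}\label{lem:realize}
For each $k$, there are networks on $n=m+r$ points and constants $\kappa_\bullet>0$ such that $\GW_\bullet\le\kappa_\bullet\min_{\Cc^0}Q_\bullet$ and $\GM^k_\bullet=\kappa_\bullet\min_{\Cc^0_k}Q_\bullet$, for $\bullet\in\{\square,\op\}$.
\end{lemma}

\begin{proof}
Let $X=X_0\sqcup\{1,\dots,r\}$. Put $\omega_X(x,j)=\omega_X(j,x)=u^j(x)$ and $\omega_X(j,j)=Mj$, with all other entries zero. Define $Y$ in the same way.

Consider a coupling that matches each $j$ entirely with itself and restricts to $\frac mn\pi$ on $X_0\times Y_0$. The difference of the kernels consists of the block $u^j(x)-u^j(y)$ and its transpose. So $\dis_\square=\frac m{n^2}Q_\square(\pi)$ and $\dis_\op=\frac{\sqrt m}nQ_\op(\pi)$, independently of $M$.

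Any other element of $\Cc_k$ gives mass at least $1/(kn)$ to a pair $(j,y)$ with $y\ne j$. There $|\omega_X(j,j)-\omega_Y(y,y)|\ge M$, so both distortions are at least $M/(kn)^2$. It remains to take $M$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(a) Let $m=48^2k$. As the $u^j$, take $\one_x-\frac1m\one_{X_0}$ for $x\in X_0$ and $\one_y-\frac1m\one_{Y_0}$ for $y\in Y_0$. A vector $t\in\{0,1\}^r$ amounts to subsets $S\subseteq X_0$ and $T\subseteq Y_0$, of densities $\alpha$ and $\beta$ say, and
\[
W_t=\one_S(x)-\one_T(y)+\beta-\alpha.
\]
This has mean zero. If $\alpha\le\beta$, it can be negative only on $S^c\times T$, so
\[
\Ex_\pi|W_t|=2(1+\alpha-\beta)\,\pi(S^c\times T).
\]
For the product coupling this equals $2(1+\alpha-\beta)(1-\alpha)\beta$. The three factors sum to $2$, so it is at most $16/27$. The case $\alpha\ge\beta$ is symmetric, and thus $\min_{\Cc^0}Q_\square\le16/27$.

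Now let $\pi\in\Cc^0_k$. Choose $A\subseteq X_0$ by including each point independently with probability $2/3$. Put
\[
\zeta_y=\sum_xm\pi(x,y)\big(\one_A(x)-\tfrac23\big),\qquad\bar\zeta=\frac1m\sum_y\zeta_y=\frac{|A|}m-\frac23.
\]
The weights $m\pi(x,y)$ are multiples of $1/k$ summing to $1$, so $\Ex\zeta_y^2\ge2/(9k)$. Also $\Ex\zeta_y^4\le3(\Ex\zeta_y^2)^2$, and H\"older's inequality gives $\Ex|\zeta_y|\ge(\Ex\zeta_y^2/3)^{1/2}\ge1/(4\sqrt k)$. Moreover $\Ex|\bar\zeta|\le1/(2\sqrt m)$.

Let $T$ consist of $2m/3$ points with the largest values of $\zeta_y$, and let $U=\{y:\zeta_y>\bar\zeta\}$. The weights $\frac23+\frac13(\one_U-|U|/m)$ lie in $[0,1]$ and have total $2m/3$. Comparing $\one_T$ with them gives
\[
\sum_{y\in T}(\zeta_y-\bar\zeta)\ge\frac16\sum_y|\zeta_y-\bar\zeta|.
\]
Add or remove $m|\bar\zeta|$ points of $A$ to obtain a set $A'$ of size $2m/3$. Then
\[
\pi(A'\times T)\ge\frac49+\frac1{6m}\sum_y|\zeta_y|-2|\bar\zeta|,
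\]
and the right side has expectation at least $\frac49+\frac1{48\sqrt k}$. Taking $S=X_0\setminus A'$ for a suitable outcome gives
\[
Q_\square(\pi)\ge\frac43\Big(\frac49+\frac1{48\sqrt k}\Big)\ge\frac{16}{27}\Big(1+\frac1{25\sqrt k}\Big).
\]
Lemma~\ref{lem:realize} finishes the proof of (a).

\smallskip
(b) We use a ladder, of the kind that obstructs spectrally thin trees \citep[cf.][]{AO}. Let $m=2\ell^2-1$. Arrange $X_0\sqcup Y_0$ in two paths of $m$ vertices that alternate between $X_0$ and $Y_0$. The first path has both ends in $X_0$, and the second has both ends in $Y_0$. For $1\le i\le\ell^2$, join the $i$-th $X_0$-vertex of the first path to the $i$-th $Y_0$-vertex of the second by a rung. Each rung extends to a perfect matching using edges of the paths. Let $\pi$ be the average of the resulting $\ell^2$ couplings, and regard $c=m\pi$ as a circuit. It is connected, its path edges have conductance at most $1$, and its rungs have conductance $\ell^{-2}$.

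For a vertex $v_0$ of the first path, let $u(v)=\max(0,1-\mathrm{dist}(v,v_0)/\ell)$ on that path and $u=0$ on the other. At most $2\ell$ path edges and $\ell$ rungs contribute to $\Dd_c(u)$, each at most $\ell^{-2}$. Hence $R_c(v_0,v)\ge\ell/3$ for every $v$ on the second path.

Let $u^1,\dots,u^{2m-1}$ be a $\Dd_c$-orthonormal basis of the functions with sum zero. Then $Q_\op(\pi)^2=1/m$. The first path has more $X_0$-vertices than $Y_0$-vertices, so every $\pi'\in\Cc_k^0$ gives mass at least $1/(km)$ to some pair joining the two paths. Therefore $Q_\op(\pi')^2\ge\ell/(3km)$. Lemma~\ref{lem:realize} applies with $n=3m-1<6\ell^2$.
\end{proof}

\section{Discussion}\label{sec:disc}

For the $L^p$ and cut norms, couplings are nearly exhausted by bijections between bounded blow-ups, and for the operator norm they are not. A framework with arbitrary norms, as proposed by \citet{BMNN}, would therefore contain distances with very different optimal couplings. We end with three directions left open.

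\smallskip\noindent\emph{The Optimal Exponent.} Our estimates lose in two places. The forest in Proposition~\ref{prop:double} may be longer than necessary, and the proof of Theorem~\ref{thm:main} divides the $k$ copies into groups.

\begin{question}
Does \eqref{eq:main} hold with $k^{-1/2}$ in place of $k^{-1/6}$?
\end{question}

\noindent\emph{Arbitrary Observables.} Theorem~\ref{thm:main} depends on $|\Phi|$ because the test functions have to fit in one zonotope. An intrinsic cut distance for $Z$-networks would use all $1$-Lipschitz observables. By \eqref{eq:oneside}, it would be covered by a positive answer to the next question.

\begin{question}
Given $\eps>0$, is there $k$ such that every $\pi\in\Cc$, for every $n$, admits $\pi'\in\Cc_k$ with $N_{\pi'}\le(1+\eps)N_\pi$ on all of $\R^V$?
\end{question}

\noindent\emph{Computation.} Our proof establishes existence only, and relies on Theorem~\ref{thm:kls}. An efficient rounding procedure with moderate constants would turn the output of a GW solver into a near-optimal correspondence with few copies per point.

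\appendix
\section{Proofs of Technical Results}\label{sec:app}

\subsection{Proof of Lemma~\ref{lem:factor}}

If $f=0$, take $c=0$. Otherwise let $u^1,\dots,u^r$ generate $\Tt$, and apply Theorem~\ref{thm:groth} to the matrix $A_{ej}=|f_e|\Delta_eu^j$, with rows indexed by $\supp f$. Its parameter is exactly $\nu$. Replace $\alpha$ by its average with the uniform vector; this makes it positive at the price of a factor $\sqrt2$. For $u\in\Tt$ and all $s$ we then have
\[
\sum_es_e|f_e|\Delta_eu\le3\nu\Big(\sum_e\alpha_es_e^2\Big)^{1/2}.
\]
Optimizing over $s$ gives $\sum_ef_e^2(\Delta_eu)^2/\alpha_e\le9\nu^2$. The circuit $c_e=f_e^2/\alpha_e$ has the required properties. \qed

\subsection{Proof of Lemma~\ref{lem:sample}}

The norm $\|\cdot\|_c$ is Euclidean, so $\Ex\|\partial\xi\|_c^2=\sigma^2$. Let $H=\sup\{\sum_e\xi_e|\Delta_eu|:\Dd_c(u)\le1\}$, and let $\epsilon_e$ be independent random signs. We use the contraction principle \citep[Theorem 4.12 and its proof]{LT}: for a bounded set of vectors $t$ and $1$-Lipschitz functions $\psi_e$ vanishing at $0$,
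\[
\Ex\sup_t\sum_e\epsilon_e\psi_e(t_e)\le\Ex\sup_t\sum_e\epsilon_et_e.
\]
Symmetrize, and apply this conditionally on $\xi$ with $t_e=\xi_e\Delta_eu$ and $\psi_e(t)=\mathrm{sgn}(\xi_e)|t|$. We obtain
\[
\Ex H\le2\,\Ex\sup_u\sum_e\epsilon_e\xi_e|\Delta_eu|\le2\,\Ex\sup_u\sum_e\epsilon_e\xi_e\Delta_eu=2\,\Ex\|\partial(\epsilon\xi)\|_c\le2\sigma.
\]
So some outcome has $\|\partial\xi\|_c+H\le3\sigma$. Both terms are nonnegative, and the claim follows by homogeneity in $u$. \qed

\subsection{Proof of Lemma~\ref{lem:sparse}}

Let $L$ be the Laplacian of $c$ and $L^+$ its pseudoinverse. For $e=(x,y)\in\supp c$, put $v_e=\sqrt{c_e}\,(L^+)^{1/2}(\one_x-\one_y)$. Then $|v_e|^2=c_eR_c(e)$, and $\sum_ev_ev_e^T$ is the projection onto the range of $L$.

Let $p_e=\min(1,64|v_e|^2)$. Independently for each $e$, let $\xi_e=1/p_e$ with probability $p_e$, and $\xi_e=0$ otherwise. If $p_e=1$ the variance is zero, and otherwise it is at most $1/p_e$. In both cases $\mathrm{Var}(\xi_e)|v_e|^2\le1/64$, so Theorem~\ref{thm:kls} applies with $\sigma\le1/8$. It gives an outcome for which $c'_e=\xi_ec_e$ satisfies $|\Dd_{c'}-\Dd_c|\le\frac12\Dd_c$. On $\supp c'$ we have $c'_eR_c(e)=|v_e|^2/p_e\ge1/64$. \qed

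\begin{thebibliography}{99}\small

\bibitem[Agrawal et al.(1995)]{AKR} A.~Agrawal, P.~Klein, and R.~Ravi. When trees collide: an approximation algorithm for the generalized Steiner problem on networks. \emph{SIAM J. Comput.}, 24, 1995.

\bibitem[Alon and Naor(2006)]{AN} N.~Alon and A.~Naor. Approximating the cut-norm via Grothendieck's inequality. \emph{SIAM J. Comput.}, 35, 2006.

\bibitem[Anari and Oveis Gharan(2015)]{AO} N.~Anari and S.~Oveis Gharan. Effective-resistance-reducing flows, spectrally thin trees, and asymmetric TSP. In \emph{FOCS}, 2015.

\bibitem[Anari et al.(2023)]{ACR} N.~Anari, M.~Charikar, and P.~Ramakrishnan. Distortion in metric matching problems with ordinal preferences. In \emph{EC}, 2023.

\bibitem[Asadpour et al.(2017)]{AGMOS} A.~Asadpour, M.~X. Goemans, A.~Madry, S.~Oveis Gharan, and A.~Saberi. An $O(\log n/\log\log n)$-approximation algorithm for the asymmetric traveling salesman problem. \emph{Oper. Res.}, 65, 2017.

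\bibitem[Bauer et al.(2025)]{BMNN} M.~Bauer, F.~M\'emoli, T.~Needham, and M.~Nishino. The Z-Gromov-Wasserstein distance. \emph{J. Mach. Learn. Res.}, 26, 2025. arXiv:2408.08233.

\bibitem[Borgs et al.(2008)]{BCLSV} C.~Borgs, J.~T. Chayes, L.~Lov\'asz, V.~T. S\'os, and K.~Vesztergombi. Convergent sequences of dense graphs I. \emph{Adv. Math.}, 219, 2008.

\bibitem[Breitung et al.(2026)]{BGG} J.~Breitung, T.~Gervens, and M.~Grohe. Graph similarity meets optimal transport. arXiv:2611.05048, 2026.

\bibitem[Chaiken(1982)]{Cha} S.~Chaiken. A combinatorial proof of the all minors matrix tree theorem. \emph{SIAM J. Algebraic Discrete Methods}, 3, 1982.

\bibitem[Goemans and Williamson(1995)]{GW} M.~X. Goemans and D.~P. Williamson. A general approximation technique for constrained forest problems. \emph{SIAM J. Comput.}, 24, 1995.

\bibitem[Haqi and Oveis Gharan(2026)]{HO} A.~Haqi and S.~Oveis Gharan. On thin perfect matchings up to polylogarithmic factors. arXiv:2606.01330, 2026.

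\bibitem[Hu(1963)]{Hu} T.~C. Hu. Multi-commodity network flows. \emph{Oper. Res.}, 11, 1963.

\bibitem[Jain and Obermayer(2009)]{JO} B.~J. Jain and K.~Obermayer. Structure spaces. \emph{J. Mach. Learn. Res.}, 10, 2009.

\bibitem[Kyng et al.(2020)]{KLS} R.~Kyng, K.~Luh, and Z.~Song. Four deviations suffice for rank 1 matrices. \emph{Adv. Math.}, 375, 2020.

\bibitem[Ledoux and Talagrand(1991)]{LT} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem[Lov\'asz(2012)]{Lov} L.~Lov\'asz. \emph{Large Networks and Graph Limits}. AMS, 2012.

\bibitem[Lyons and Peres(2016)]{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem[Marcus et al.(2015)]{MSS} A.~W. Marcus, D.~A. Spielman, and N.~Srivastava. Interlacing families II: mixed characteristic polynomials and the Kadison-Singer problem. \emph{Ann. of Math.}, 182, 2015.

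\bibitem[M\'emoli(2011)]{Mem} F.~M\'emoli. Gromov-Wasserstein distances and the metric approach to object matching. \emph{Found. Comput. Math.}, 11, 2011.

\bibitem[M\'emoli and Needham(2022)]{MN} F.~M\'emoli and T.~Needham. Comparison results for Gromov-Wasserstein and Gromov-Monge distances. arXiv:2212.14123, 2022.

\bibitem[OpenAI(2026)]{OAI} OpenAI. The strong thin tree conjecture. Preprint, \url{github.com/openai/math}, 2026.

\bibitem[Pikhurko(2010)]{Pik} O.~Pikhurko. An analytic approach to stability. \emph{Discrete Math.}, 310, 2010.

\bibitem[Pisier(2012)]{Pis} G.~Pisier. Grothendieck's theorem, past and present. \emph{Bull. Amer. Math. Soc.}, 49, 2012.

\bibitem[Rudelson and Vershynin(2007)]{RV} M.~Rudelson and R.~Vershynin. Sampling from large matrices: an approach through geometric functional analysis. \emph{J. ACM}, 54, 2007.

\bibitem[Schrijver(2003)]{Sch} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

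\bibitem[Spielman and Srivastava(2011)]{SS} D.~A. Spielman and N.~Srivastava. Graph sparsification by effective resistances. \emph{SIAM J. Comput.}, 40, 2011.

\bibitem[Sturm(2023)]{Sturm} K.-T. Sturm. The space of spaces: curvature bounds and gradient flows on the space of metric measure spaces. \emph{Mem. Amer. Math. Soc.}, 290, 2023.

\end{thebibliography}

\end{document}
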